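\documentclass[10pt,twocolumn,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sch}{\mathrm{S}}

\begin{document}

\title{Unscrambled free-fermion orbitals: inheritance of correlation decay\\ and exact solution for the Fermi sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unscrambling represents a free-fermion state by the orbitals of largest total inverse participation ratio. Numerical evidence suggests that the shape of these orbitals identifies the phase. We prove results that establish this correspondence and mark its limits. In one dimension, consider any local optimum whose amplitudes obey a uniform bound $r^{-\alpha}$ with $\alpha>1$. Its orbitals decay exponentially if and only if the correlation matrix does, and the same equivalence holds for every power law with exponent above two. No translation invariance or small parameter is needed. For the XX chain up to half filling, we find all global optima at every system size. They are equally spaced Dirichlet kernels, which explains the reported $\csc^2$ envelope and its dome-like oscillations. For strongly localized states in any dimension, the global optimum is unique and exponentially localized. Some hypothesis is unavoidable: we give a product state whose globally optimal orbitals are spread over arbitrarily distant regions. The decay theorems also hold without particle number conservation.
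\end{abstract}

\maketitle

\section{Introduction}

Disorder and repeated measurements can both localize a quantum system. For free fermions it is natural to look for localization in the single-particle wave functions, but the state does not determine them. A Slater determinant of $N$ particles in $L$ modes is described by an $L\times N$ isometry $U$, whose columns are the orbitals $\psi_n$. The correlation matrix $D=UU^\dagger$ is unchanged by $U\mapsto UQ$ for any unitary $Q$.

Szyniszewski~\cite{Szyn} proposed to fix $Q$ by maximizing the total inverse participation ratio (IPR),
\begin{equation}
F(U)=\sum_n\IPR(\psi_n)=\sum_{i,n}|U_{in}|^4,
\end{equation}
through successive two-orbital rotations, and called this unscrambling. The resulting orbitals were found numerically to be exponentially localized, power-law localized, or conformal, according to the state. In the XX chain they had a $\csc^2$ envelope with dome-like oscillations, whose explanation was left open. The guarantee proved in Ref.~\cite{Szyn} is that no rotation decreases $F$.

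The functional has a long history in quantum chemistry. It is the lattice form of the criteria of von Niessen~\cite{vN} and of Pipek and Mezey~\cite{PM}, and the pairwise rotations go back to Edmiston and Ruedenberg~\cite{ER}. Recent work addresses its numerical optimization~\cite{YangYe} and its local maxima in the real case with $D=1$~\cite{Jin}. The decay theorems we know of concern other bases. Exponentially localized bases exist for one-dimensional insulators~\cite{Kohn,Kivelson,Nenciu} and for two-dimensional lattice insulators of zero Chern number~\cite{Bols}. They can be built from algebraically localized ones~\cite{LuStubbs}. Minimizers of the quadratic spread in periodic insulators are exponentially localized in up to three dimensions~\cite{PP}. Unlike the spread, $F$ contains no information about distance, so these results do not apply to its optima.

The central question of this paper is whether the shape of unscrambled orbitals reflects the state or is an artifact of the optimization. We give four answers.
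\begin{enumerate}
\item In one dimension, a local optimum that is tighter than the conformal profile inherits the decay of $D$ (Theorem~\ref{th:1d}).
\item For the XX chain up to half filling, the global optima can be found exactly (Theorem~\ref{th:xx}).
\item For strongly localized states in any dimension, the global optimum is unique and localized (Theorem~\ref{th:strong}).
\item In general, even a global optimum can be nonlocal although $D$ has finite range (Theorem~\ref{th:counter}).
\end{enumerate}

Section~\ref{sec:method} sets up the tools. Section~\ref{sec:test} treats localized and conformal states in one dimension, and Sec.~\ref{sec:high} treats higher dimensions. The counterexample is in Sec.~\ref{sec:counter}. Section~\ref{sec:z2} removes number conservation, and Sec.~\ref{sec:disc} concludes.

\section{Methodology}
\label{sec:method}

Mode $i$ sits at a site $x_i$ of a $d$-dimensional box or torus, with at most $m$ modes per site. Each orbital $n$ is assigned a site $y_n$, its center. We write $r_{ab}$ for the lattice distance between two modes or centers $a,b$.

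For a matrix $A$, $\|A\|$ is the operator norm, $\|A\|_\HS$ the Hilbert--Schmidt norm, and $|A|$ the matrix of absolute values. We also use
\begin{equation}
\|A\|_{(s)}=\max_{a,b}(1+r_{ab})^s|A_{ab}|
\end{equation}
and the largest row or column sum of $|A|$, denoted $\|A\|_\Sch$. By the Schur test, $\|A\|_\Sch$ bounds the norm of $|A|$ on every $\ell^p$. The symbol $A^{>R}$ means $A$ with the entries at distance at most $R$ set to zero. Constants $C$ may change from line to line, but never depend on $L$ or $N$.

\subsection{Local optima}

The cost function of Ref.~\cite{Szyn} is a constant minus $F/2$, so its local minima are the local maxima of $F$. Define
\begin{equation}
\begin{gathered}
w_{in}=|U_{in}|^2,\qquad g_{in}=w_{in}U_{in},\\
\Lambda=U^\dagger g,\qquad G=Dg=U\Lambda .
\end{gathered}
\end{equation}
Rows and columns of $U$ have norm at most one. Hence $\|g\|_\Sch\le1$ and $\|G\|=\|\Lambda\|\le1$.

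Expand $F(Ue^{itX})$ in $t$ for Hermitian $X$. The linear term is $4t\,\mathrm{Re}[i\,\tr(\Lambda^\dagger X)]$, so $U$ is stationary exactly when $\Lambda=\Lambda^\dagger$. The coefficient of $t^2$ is then
\begin{multline}
2\sum_{i,n}w_{in}|(UX)_{in}|^2+4\sum_{i,n}\big[\mathrm{Im}\,U_{in}^*(UX)_{in}\big]^2\\-2\,\tr(X\Lambda X).
\end{multline}
Every local maximum therefore satisfies
\begin{equation}
\sum_{i,n}w_{in}|(UX)_{in}|^2\le\tr(X\Lambda X)
\label{eq:hess}
\end{equation}
for all Hermitian $X$. Taking $X$ of rank one gives $\Lambda\ge0$. Condition (\ref{eq:hess}) does not follow from stability under two-orbital rotations (Appendix~\ref{app:saddle}).

If $\Lambda>0$, the orbitals obey the self-consistent equation
\begin{equation}
U=G\Lambda^{-1},\qquad
\Lambda^{-1}=\sum_{k\ge0}\binom{2k}{k}\frac{(1-G^\dagger G)^k}{4^k}.
\label{eq:self}
\end{equation}

\subsection{A test for exponential localization}

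Because $g$ is cubic in $U$, it has lighter tails than $U$. Equation~(\ref{eq:self}) passes this improvement back to $U$, provided that $\Lambda$ has a gap.

\begin{lemma}
\label{lem:exp}
In any dimension, let $U$ be stationary with $\Lambda\ge\lambda>0$, and let $|D_{ij}|\le C_0e^{-\kappa r_{ij}}$. Suppose that $\|w^{>R}\|_\Sch\le\lambda^3/20$ for some $R\ge0$. Then
\begin{equation}
|U_{in}|\le(2/\lambda)\,e^{-\mu_0r_{in}},
\end{equation}
where $\mu_0>0$ depends only on $C_0,\kappa,R,\lambda,m,d$.
\end{lemma}

\begin{proof}
We use the conjugation method of Combes and Thomas~\cite{CT}. Fix a site $z$ and set $A^{[\mu]}_{ab}=e^{\mu(r_{az}-r_{bz})}A_{ab}$. This operation respects products, and
\begin{equation}
|A^{[\mu]}_{ab}-A_{ab}|\le(e^{\mu r_{ab}}-1)|A_{ab}|.
\end{equation}
Let $\Gamma(\mu)=\max_{i,n}e^{\mu r_{in}}|U_{in}|$, and suppose that $\Gamma(\mu)\le3/\lambda$. Splitting $g$ at distance $R$ gives
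\begin{equation}
\|g^{[\mu]}-g\|\le e^{\mu R}-1+\Gamma(\mu)\|w^{>R}\|_\Sch .
\end{equation}
The last term is at most $3\lambda^2/20$. Also $\|D^{[\mu]}-D\|\le C\mu$ for $\mu\le\kappa/2$. Thus, for $\mu$ below some $\mu_0$ of the stated kind, conjugation changes each of $G$ and $G^\dagger$ by at most $\lambda^2/5$ in norm.

It follows that $\|(1-G^\dagger G)^{[\mu]}\|\le1-\lambda^2/2$. Equation~(\ref{eq:self}) then gives $\|U^{[\mu]}\|\le\frac65\sqrt2/\lambda<2/\lambda$. Choosing $z=y_n$ for each $n$ shows that $\Gamma(\mu)\le2/\lambda$.

On $[0,\mu_0]$ the continuous function $\Gamma$ therefore avoids the interval $(2/\lambda,3/\lambda]$. Since $\Gamma(0)\le1$, we obtain $\Gamma(\mu_0)\le2/\lambda$.
\end{proof}

\subsection{A test for global optimality}

Suppose that a Hermitian matrix $Y$ satisfies
\begin{equation}
\IPR(Uv)\le v^\dagger Yv\quad\text{for all unit }v\in\mathbb C^N.
\label{eq:cert}
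\end{equation}
Summing over the columns of $Q$ gives $F(UQ)\le\tr\,Y$ for every unitary $Q$. If $\tr\,Y=F(U)$, then $U$ is a global maximum. Dual bounds of this type are familiar from quantum detection theory~\cite{YKL}. Theorems~\ref{th:xx} and~\ref{th:strong} rest on finding a sharp one.

\section{Testing the method}
\label{sec:test}

\subsection{Exponentially and power-law localized wave functions}

The conformal profile has amplitude $|U_{in}|\sim1/r_{in}$. Our first theorem applies to any profile with a larger exponent.

\begin{theorem}
\label{th:1d}
Let $d=1$. Let $U$ be a local maximum of $F$ with $\|U\|_{(\alpha)}\le C_0$ for some $\alpha>1$.

(a) If $\|D\|_{(\beta)}\le C_0$ with $\beta>2$, then $\Lambda\ge\lambda>0$ and $\|U\|_{(\beta)}\le C$.

(b) If $|D_{ij}|\le C_0e^{-\kappa r_{ij}}$, then $|U_{in}|\le Ce^{-\mu r_{in}}$ with $\mu>0$.

The constants $\lambda,C,\mu$ depend only on $m,C_0,\alpha$ and on $\beta$ or $\kappa$.
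\end{theorem}

The main step is the gap of $\Lambda$. We show that a small eigenvalue can be used to build a rotation that violates Eq.~(\ref{eq:hess}). The rotation is a sum over $J$ length scales, whose gain grows as $J^2$ and whose cost grows only as $J$. This is modeled on the Mermin--Wagner argument~\cite{MW}.

\begin{proof}
Under hypothesis (b), hypothesis (a) holds with $\beta=3$ and a larger constant. We may therefore assume (a) in Steps 1--4.

\emph{Step 1: preliminary bounds.} There is a fixed $R_0$ such that each orbital has at least half its weight within $R_0$ of its center. Since $D_{ii}\le1$, at most $2m(2R_0+1)$ orbitals share a center. Consequently
\begin{equation}
\|U\|_\Sch\le C,\qquad\|U^{>R}\|_\Sch\le CR^{1-\alpha},
\end{equation}
and $\|AA'\|_{(s)}\le C\|A\|_{(s)}\|A'\|_{(s)}$ for each $s>1$. In particular $\|G\|_{(s)}\le C$ for $s=\min(3\alpha,\beta)>2$. Hence the matrix $B_{in}=r_{in}|G_{in}|$ has $\|B\|_\Sch\le C$.

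Let $\chi^j_{ab}$ be the indicator of $r_{ab}\le2^j$. For vectors $u,u'$ indexed by modes or orbitals, the Schur test gives
\begin{equation}
\sum_{a,b}\chi^j_{ab}|u_a|^2|u'_b|^2\le C2^j\|u\|_4^2\|u'\|_4^2 .
\label{eq:count}
\end{equation}

\emph{Step 2: the trial rotation.} Let $\Lambda v=\epsilon v$, where $\epsilon\ge0$, and normalize $\|v\|_4=1$. Let $J\ge1$ be an integer with $2^J\epsilon\le1$. Put $K^j_{ab}=\max(0,1-2^{-j}r_{ab})$ and
\begin{equation}
X=\sum_{j=1}^JX_j,\qquad(X_j)_{nn'}=v_nv_{n'}^*K^j_{nn'} .
\end{equation}
These matrices are Hermitian, and $\|X_j\|_\HS\le C2^{j/2}$ by Eq.~(\ref{eq:count}).

\emph{Step 3: the cost.} Since $Gv=\epsilon Uv$,
\begin{multline}
(GX_j)_{in'}=v_{n'}^*\Big[\epsilon K^j_{in'}(Uv)_i\\
+\sum_nG_{in}v_n\big(K^j_{nn'}-K^j_{in'}\big)\Big].
\end{multline}
By Eq.~(\ref{eq:count}) and $\|Uv\|_4\le C$, the first term has Hilbert--Schmidt norm at most $C\epsilon2^{j/2}\le C2^{-j/2}$. For the second term we use
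\begin{equation}
|K^j_{nn'}-K^j_{in'}|\le2^{-j}r_{in}\big(\chi^j_{nn'}+\chi^j_{in'}\big).
\end{equation}
The two resulting pieces have squared norms at most
\begin{equation}
\begin{gathered}
4^{-j}\|B\|^2\sum_{n,n'}\chi^j_{nn'}|v_n|^2|v_{n'}|^2,\\
4^{-j}\sum_{i,n'}\chi^j_{in'}(B|v|)_i^2\,|v_{n'}|^2 .
\end{gathered}
\end{equation}
Each is at most $C2^{-j}$, by Eq.~(\ref{eq:count}) and the boundedness of $B$ on $\ell^2$ and $\ell^4$. Thus $\|\Lambda X_j\|_\HS=\|GX_j\|_\HS\le C2^{-j/2}$. Letting $\Lambda$ act on the larger scale in each cross term, we find
\begin{equation}
\tr(X\Lambda X)\le2\sum_{l\le j}\|\Lambda X_j\|_\HS\|X_l\|_\HS\le CJ .
\label{eq:cost}
\end{equation}

\emph{Step 4: the gain.} The diagonal entries
\begin{equation}
X_{nn}=J|v_n|^2=\sum_iU_{in}^*(UX)_{in}
\label{eq:diag}
\end{equation}
form a vector of $\ell^2$ norm $J$. Because $|X_{n'n}|\le J|v_{n'}||v_n|$, the terms with $r_{in}>R$ contribute at most
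\begin{equation}
J|v_n|\,\big(|U^{>R}|^{T}\,|U|\,|v|\big)_n .
\end{equation}
By H\"older's inequality, this vector has $\ell^2$ norm at most $CJR^{1-\alpha}$. Fix $R$, independently of $J$, so that this is at most $J/2$.

The remaining terms of Eq.~(\ref{eq:diag}) then form a vector of norm at least $J/2$. For each $n$ there are at most $m(2R+1)$ of them. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{J^2}4\le m(2R+1)\sum_{i,n}w_{in}|(UX)_{in}|^2 .
\end{equation}
With Eqs.~(\ref{eq:hess}) and (\ref{eq:cost}), this forces $J\le J_0$ for a fixed integer $J_0\ge1$. So $J=J_0+1$ is not admissible, and every eigenvalue of $\Lambda$ exceeds $\lambda=2^{-J_0-1}$.

\emph{Step 5: decay.} We have $\|w^{>R}\|_\Sch\le CR^{1-2\alpha}$, so Lemma~\ref{lem:exp} applies for a fixed large $R$ and proves (b).

For (a), Appendix~\ref{app:jaffard} shows that the gap and $\|G\|_{(s)}\le C$ imply $\|\Lambda^{-1}\|_{(s)}\le C$. Equation~(\ref{eq:self}) then gives $\|U\|_{(s)}\le C$ with $s=\min(3\alpha,\beta)$. We repeat this with $s$ in place of $\alpha$, and reach $\beta$ after finitely many rounds.
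\end{proof}

The converse statements follow directly from $D=UU^\dagger$. In summary, within this class of local optima, the orbitals decay exponentially if and only if $D$ does. For each $\beta>2$, they are $O(r^{-\beta})$ if and only if $D$ is.

\subsection{Conformally invariant wave functions in the XX model}

The ground state of the periodic XX chain fills $N$ consecutive momenta. Its orbitals have the form
\begin{equation}
\psi(x)=\frac1{\sqrt L}\sum_{k=0}^{N-1}a_ke^{2\pi i(k_0+k)x/L},\qquad\|a\|_2=1 .
\end{equation}

\begin{theorem}
\label{th:xx}
Let $2\le N\le(L+1)/2$. Every orthonormal basis of this Fermi sea satisfies
\begin{equation}
\frac FN\le\frac{2N^2+1}{3NL}.
\label{eq:xxbound}
\end{equation}
Equality holds if and only if, up to phases and ordering, $a^{(n)}_k=N^{-1/2}e^{-2\pi iky_n/L}$ with $y_n=y_0+nL/N$ for some real $y_0$. In that case
\begin{equation}
|\psi_n(x)|^2=\frac{\sin^2[\pi N(x-y_n)/L]}{NL\,\sin^2[\pi(x-y_n)/L]} .
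\label{eq:dirichlet}
\end{equation}
\end{theorem}

These are the familiar Wannier functions of a flat momentum window~\cite{Wannier}. The new statement is that they are the only optimal bases. This cannot be shown by maximizing each IPR separately, because the flat window is not the best single orbital (see Ref.~\cite{GRR} for the continuum problem). For $N=3$, the choice $a\propto(\sqrt2,\sqrt3,\sqrt2)$ has $L\cdot\IPR=15/7$, which exceeds the value $19/9$ in Eq.~(\ref{eq:xxbound}).

\begin{proof}
For $1\le q\le N-1$, let $c_q=\sum_ka_k^*a_{k+q}$. Sums over $k$ at fixed $q$ run from $0$ to $N-1-q$. The density $|\psi|^2$ contains $2N-1\le L$ distinct frequencies, so Parseval's identity gives
\begin{equation}
L\cdot\IPR(\psi)=1+2\sum_q|c_q|^2 .
\label{eq:parseval}
\end{equation}
Put $p_k=|a_k|^2$ and $t_q=1-q/N$, and define
\begin{equation}
\begin{gathered}
b_q=\tfrac12\sum_k(p_k+p_{k+q}),\qquad V_q=\sum_k|p_k-p_{k+q}|,\\
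B_q=b_q-t_q=\frac qN-\frac12\sum_{k<q}(p_k+p_{N-1-k}).
\end{gathered}
\end{equation}
The planar vector $\big(|a_ka_{k+q}|,\frac12|p_k-p_{k+q}|\big)$ has length $\frac12(p_k+p_{k+q})$. Adding these vectors over $k$ gives
\begin{equation}
|c_q|^2\le b_q^2-\tfrac14V_q^2 .
\label{eq:planar}
\end{equation}

We next claim that
\begin{equation}
\sum_qB_q^2\le\frac{1-N^{-2}}4\sum_qV_q^2 .
\label{eq:poincare}
\end{equation}
Since $B_{N-q}=-B_q$, the left side is twice the sum over $q<N/2$. Let $\omega_k$ equal $1$, $\frac12$, or $0$ according as $k$ is below, at, or above $(N-1)/2$. Then $\sum_k\omega_k=N/2$. For $q<N/2$,
\begin{equation}
\sum_{k<q\le k'}\omega_{k'}(p_k-p_{k'})=\frac N2\sum_{k<q}p_k-q\sum_k\omega_kp_k .
\end{equation}
Add the same identity for the reflected sequence $p_{N-1-k}$. Because $\omega_k+\omega_{N-1-k}=1$, the right sides add up to $-NB_q$.

On the left, a pair of momenta at distance $r$ occurs only if $r\le(N-1)/2$. It occurs in at most one of the two identities, for exactly $r$ values of $q$, and with weight at most one. The triangle inequality in $\ell^2$, followed by the Cauchy--Schwarz inequality, gives
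\begin{align}
N^2\sum_{q<N/2}B_q^2&\le\Big(\sum_{r\le(N-1)/2}\sqrt r\,V_r\Big)^2\nonumber\\
&\le\frac{N^2-1}8\sum_rV_r^2 .
\end{align}
This proves Eq.~(\ref{eq:poincare}).

Inserting $b_q=t_q+B_q$ into Eq.~(\ref{eq:planar}) and using Eq.~(\ref{eq:poincare}), we obtain
\begin{equation}
\sum_q|c_q|^2\le\sum_q\Big(t_q^2+2t_qB_q-\frac{V_q^2}{4N^2}\Big).
\label{eq:single}
\end{equation}
As $B_q$ is affine in $p$, this yields a bound of the form (\ref{eq:cert}).

The coefficients of an orthonormal basis form a unitary matrix, so $\sum_np^{(n)}_k=1$ for each $k$. Hence $\sum_nB^{(n)}_q=0$. Summing Eq.~(\ref{eq:single}) over the basis gives
\begin{equation}
\frac{LF}N\le1+2\sum_qt_q^2=\frac{2N^2+1}{3N}.
\end{equation}

Equality requires $V_1=0$ for every orbital, so that $p_k=1/N$. It also requires $|c_1|=b_1$, so that all products $a_k^*a_{k+1}$ have the same phase. Therefore $a^{(n)}_k\propto e^{-2\pi iky_n/L}$ with real $y_n$. Two such vectors are orthogonal exactly when $y_n-y_{n'}$ is a multiple of $L/N$ but not of $L$. Conversely, these bases have $|c_q|=t_q$ and attain the bound.
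\end{proof}

The theorem covers all three fillings shown in Ref.~\cite{Szyn}. Above half filling it applies to the hole orbitals.

It also gives the typical average used there. Center each orbital at the site nearest to $y_n$, and average $\ln|\psi|^2$ over $n$ and over the free offset $y_0$. The displacement of the peak from that site is then uniform on $[-\frac12,\frac12]$. With $\nu=N/L$ and $1\le r\le L/2$, Eq.~(\ref{eq:dirichlet}) gives
\begin{align}
|\psi(r)|^2_{\rm typ}&=\frac{\csc^2(\pi r/L)}{4NL}\,e^{h(r)+O(r^{-2})},\\
h(r)&=\int_{-1/2}^{1/2}\ln\!\big[4\sin^2\pi\nu(r-u)\big]\,du .
\end{align}
The error term comes from averaging $\ln\sin^2[\pi(r-u)/L]$, whose second derivative is $O(r^{-2})$. The function $h$ has period $L/N$ and zero mean.

In summary, the $\csc^2$ envelope is a property of the global optimum. The $N-1$ troughs are the zeros of the Dirichlet kernel, and the domes are the function $\ln\sin^2$ smoothed over one lattice spacing. The optimal mean IPR tends to $2\nu/3$, so it remains finite in the critical phase.

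\section{Unscrambling in higher dimensions}
\label{sec:high}

The gap estimate of Theorem~\ref{th:1d} is specific to one dimension. For strongly localized states we can control the global optimum in any dimension, with no assumption on the orbitals. We have not optimized the threshold below.

\begin{theorem}
\label{th:strong}
Suppose that $\|D-\Pi\|\le10^{-3}$, where $\Pi$ projects onto a subset of the modes. Then $F$ has a unique global maximum, up to phases and ordering. If also $|D_{ij}|\le C_0e^{-\kappa r_{ij}}$, its orbitals satisfy $|U_{in}|\le4e^{-\mu r_{in}}$, where $\mu>0$ depends only on $C_0,\kappa,m,d$.
\end{theorem}

\begin{proof}
The two projectors have equal rank. Label the orbitals by the modes in the subset and put $y_n=x_n$. Let $E_{in}=\delta_{in}$ and $\delta=0.004$.

\emph{A stationary point.} Let $\mathcal K$ be the set of $L\times N$ matrices $V$ with $V_{nn}\in[1-\delta^2,1]$ whose off-diagonal part has all rows and columns of norm at most $\delta$. This set is convex and compact. For $V\in\mathcal K$, the Schur test gives $\|g(V)-E\|\le3\delta^2+\delta^3$. Hence $\|Dg(V)-E\|\le\delta/2$.

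The polar decomposition $Dg(V)=WT$ therefore has $\|T-1\|\le\delta/2$, $\|W-E\|\le\delta$, and $WW^\dagger=D$. Let $\Phi$ be the diagonal unitary that makes the diagonal of $W\Phi$ positive. The map $V\mapsto W\Phi$ is continuous and sends $\mathcal K$ into itself, so Brouwer's theorem gives a fixed point $U$.

At this point $\Lambda=\Phi^\dagger T$. Both $\Lambda_{nn}=\IPR(\psi_n)$ and $T_{nn}$ are positive, so $\Phi=1$. Thus $U$ is stationary, with $\|\Lambda-1\|\le\delta/2$ and $\|U-E\|\le\delta$. Since $\|w^{>0}\|_\Sch\le\delta^2$, Lemma~\ref{lem:exp} with $R=0$ and $\lambda=1/2$ gives the stated decay.

\emph{Global optimality.} Take $Y=2\Lambda-\mathrm{diag}\,\Lambda$. Then $\tr\,Y=F(U)$ and $\|Y-1\|\le3\delta/2$. Compare the quartic forms
\begin{align}
P(v)&=(v^\dagger Yv)\|v\|_2^2-\|Uv\|_4^4,\\
P_0(v)&=\|v\|_2^4-\|Ev\|_4^4 .
\end{align}
Both vanish at each coordinate vector $e_n$, and so do their first derivatives. For $P$, the derivative in a direction $u$ is
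\begin{equation}
\mathrm{Re}\big[2u^\dagger Ye_n+2\Lambda_{nn}u_n^*-4u^\dagger\Lambda e_n\big]=0 .
\end{equation}
Replacing $U$ by $E$ one factor at a time shows that $P-P_0$ comes from a real four-linear form of norm at most $4\delta+3\delta/2$. Taylor's theorem then gives, for unit $v$ and any $n$,
\begin{equation}
|P(v)-P_0(v)|\le33\,\delta\,\|v-e_n\|_2^2 .
\end{equation}
Choose $n$ so that $|v_n|$ is largest, and choose the phase of $v$ so that $v_n>0$. Then $\|v-e_n\|_2^2\le2(1-v_n^2)\le2P_0(v)$. Since $66\,\delta<1/2$, we obtain $P\ge P_0/2$.

Summing over the columns of a unitary $Q$ gives
\begin{equation}
F(U)-F(UQ)\ge\frac12\Big(N-\sum_{n,n'}|Q_{nn'}|^4\Big).
\end{equation}
The right side is positive unless $Q$ is a permutation with phases.
\end{proof}

\section{Nonlocal orbitals in a product state}
\label{sec:counter}

Theorems~\ref{th:1d} and~\ref{th:strong} each assume more than decay of $D$. We now show that decay of $D$ alone is not enough.

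Take blocks of $100$ consecutive sites, and let $u$ be the uniform unit vector on a block. Set $D=1-uu^\dagger$ on a block of type A, and $D=uu^\dagger$ on a block of type B. Place $M$ blocks of type A in one region and $M$ blocks of type B in another, at any distance $\ell$, and leave all other sites empty. The state is a product over blocks, with $N=100M$. It has a basis in which each orbital lies within one block.

\begin{theorem}
\label{th:counter}
Let $\eta_n$ be the weight of orbital $n$ in region B. For every $M$ and $\ell$, every global maximum of $F$ satisfies
\begin{equation}
\sum_n\eta_n(1-\eta_n)\ge0.02\,M .
\end{equation}
In particular, the mean position variance of its orbitals is at least $2\times10^{-4}\,\ell^2$.
\end{theorem}

\begin{proof}
Write $\Delta=N-F$. Pair each A block with a B block. For each of the $100$ sites $n$ of the A block, take
\begin{equation}
\psi_n=(1-u_Au_A^\dagger)e_n+u_B/10 .
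\label{eq:trial}
\end{equation}
These vectors are orthonormal and span the occupied space of the pair. Each has IPR at least $0.99^4$. A global maximum therefore has $\Delta\le3.941\,M$.

We now bound $\Delta$ from below for an arbitrary basis. Let $\sigma_n=\max_i|U_{in}|$, and call an orbital peaked if $\sigma_n^2\ge0.9$. Peaks lie in region A, since $D_{ii}=0.01$ in region B. Different orbitals have different peak sites, since $D_{ii}\le1$. We use the bounds $\IPR\le\sigma_n^2$ and $\IPR\le\sigma_n^4+(1-\sigma_n^2)^2$. They give
\begin{equation}
1-\IPR(\psi_n)\ge
\begin{cases}
3.5\,(1-\sigma_n)&\text{if peaked},\\
0.18&\text{otherwise}.
\end{cases}
\end{equation}
An orbital with $\eta_n\ge0.9$ is not peaked. Its IPR is at most $(1-\eta_n)^2+0.01\eta_n\le0.02$, so it contributes at least $0.98$ to $\Delta$.

Consider an A block in which $j<100$ sites are not peaks. Let $W$ be the square submatrix of $U$ formed by its peak sites and their orbitals. Then $\|W\|\le1$. For the uniform unit vector $e$ on the peak sites,
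\begin{equation}
\|W^\dagger e\|^2\le e^\dagger De=j/100 .
\end{equation}
So one singular value of $W$ is at most $\sqrt j/10$. The sum of the $\sigma_n$ in this block is at most the trace norm of $W$, and hence
\begin{equation}
\sum(1-\sigma_n)\ge1-\frac{\sqrt j}{10}\ge1-\frac{1+j}{20}.
\end{equation}
This also holds trivially for $j=100$.

Let $z$ be the number of unpeaked orbitals, and $b$ the number with $\eta_n\ge0.9$. The values of $j$ add up to $z$. Therefore
\begin{align}
\Delta&\ge3.5\Big(M-\frac{M+z}{20}\Big)+0.18\,z+0.8\,b\nonumber\\
&\ge3.325\,M+0.8\,b .
\end{align}
A global maximum thus has $b\le0.77M$. Since $\sum_n\eta_n=M$, the other orbitals carry total weight at least $0.23M$ in region B. Each of them has $1-\eta_n>0.1$, which proves the first claim. The second follows because the variance of orbital $n$ is at least $\eta_n(1-\eta_n)\ell^2$.
\end{proof}

The mechanism is visible in Eq.~(\ref{eq:trial}). An A block has $100$ equally good sites but only $99$ particles, and it gains IPR by borrowing an orbital from elsewhere. This parallels the advantage of overcomplete measurements in quantum information~\cite{Davies}. Because $F$ ignores distance, the borrowed orbital can be arbitrarily far away.

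\section{Unscrambling without particle number conservation}
\label{sec:z2}

For paired states, Ref.~\cite{Szyn} stacks the two Bogoliubov matrices into an isometry $\mathbb U$ with twice as many rows as columns. It then maximizes $\sum|\mathbb U_{in}|^4$ over $\mathbb U\mapsto\mathbb UQ$. This is the problem of Sec.~\ref{sec:method} with $m=2$. The role of $D$ is played by the projector $\mathbb U\mathbb U^\dagger$, which contains both normal and anomalous correlations. Lemma~\ref{lem:exp} and Theorems~\ref{th:1d} and~\ref{th:strong} therefore apply without change.

\section{Discussion and outlook}
\label{sec:disc}

We have replaced numerical observations about unscrambled orbitals by theorems in three settings: local optima in one dimension, the critical XX chain, and strongly localized states in any dimension. We have also shown that maximizing the IPR does not by itself guarantee localization.

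The results give practical checks on a computation. A negative eigenvalue of $\Lambda$ exposes a saddle point. A gap of $\Lambda$ with small tail weight certifies exponential localization through Lemma~\ref{lem:exp}. For the XX chain, Eq.~(\ref{eq:xxbound}) measures how far a computed value of $F$ is from the global optimum.

Several questions remain open. Our decay theorems assume uniform bounds. Rare regions can violate these in long-time Anderson dynamics and in monitored steady states, so we do not establish the phase diagrams of those models. Theorem~\ref{th:1d} leaves out the borderline exponent $\alpha=1$, and it does not identify the orbital decay rate with that of $D$. Finally, we have characterized optima, but we have not proved that pairwise rotations reach them.

\appendix

\section{Pairwise optima need not be local optima}
\label{app:saddle}

The distinction between pairwise and full stability is known~\cite{YangYe,Jin}. Here is a small example. Take $L=N=8$ and $U_{in}=\delta_{in}-1/4$, so that $D=1$. Rotate any two orbitals by an angle $\theta$ with relative phase $\varphi$. Their overlap cost $\sum_i|\psi_1|^2|\psi_2|^2$ becomes
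\begin{equation}
\frac{24\cos^22\theta+(44-12\cos2\varphi)\sin^22\theta}{256},
\end{equation}
which is minimal at $\theta=0$. No two-orbital rotation improves $U$. However, $\Lambda$ has the eigenvalue $-5/16$ on the uniform vector, so Eq.~(\ref{eq:hess}) fails and $U$ is not a local maximum.

\section{Power-law decay of $\Lambda^{-1}$}
\label{app:jaffard}

We need a uniform version of Jaffard's lemma~\cite{Jaffard}. The argument is standard~\cite{Sun}, and we include it for completeness. Let $d=1$ and $s>1$, with a bounded number of centers per site.

For a square matrix $A$, the triangle inequality for $r_{ab}$ gives $\|A^2\|_{(s)}\le C\|A\|_{(s)}\|A\|_\Sch$. Splitting rows and columns at a distance $R\ge1$ gives
\begin{equation}
\|A\|_\Sch\le C\big(R^{1/2}\|A\|+R^{1-s}\|A\|_{(s)}\big).
\end{equation}
Optimizing $R$, and using $\|A\|\le C\|A\|_{(s)}$, we obtain
\begin{equation}
\|A^2\|_{(s)}\le C\|A\|^\theta\|A\|_{(s)}^{2-\theta},\qquad\theta=\frac{s-1}{s-1/2}.
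\label{eq:square}
\end{equation}

Now take $A=1-G^\dagger G$, so that $\|A\|_{(s)}\le C$ and $\|A\|\le\rho=1-\lambda^2$. Apply Eq.~(\ref{eq:square}) to the powers $A^{2^j}$. The numbers $a_j=\rho^{-2^j}\|A^{2^j}\|_{(s)}$ obey $a_{j+1}\le Ca_j^{2-\theta}$, and hence $\ln a_j\le C(2-\theta)^j$. Writing $k$ in binary gives
\begin{equation}
\|A^k\|_{(s)}\le\rho^k\exp(Ck^\gamma),\qquad\gamma=\log_2(2-\theta)<1 .
\end{equation}
The series in Eq.~(\ref{eq:self}) therefore converges in $\|\cdot\|_{(s)}$, with a bound independent of $L$ and $N$.

\end{document}
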